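\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Gaussian Approximation beyond Rectangles under Unrestricted Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-dimensional central limit theorem for maxima is now known at the rate $n^{-1/2}$, up to logarithms, for every covariance matrix. We ask which other statistics obey such a theorem. We prove Gaussian and multiplier bootstrap approximation for every statistic assembled from maxima, minima, averages, order statistics and bottleneck paths. For subexponential coordinates with scale $B_n$, tail probabilities agree within $\eta$ after the threshold is moved by
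\[
CB_n\{L+\log(2dn/\eta)\}\left(\frac{\{\log(2dn/\eta)\}^3}{n}\right)^{1/4}.
\]
The parameter $L$ adds up under composition. It is polylogarithmic in the size of the problem for min--max formulas of any depth, order statistics of any rank, cluster-extent statistics and dendrograms. The theorem holds on a class defined by holomorphic smoothing, and the exponent $1/4$ is optimal on that class. We also show that the root-$n$ rate does not survive beyond rectangles: a min--max formula of polylogarithmic depth can have error of order $n^{-1/3}$.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Consider independent centered random vectors $X_1,\ldots,X_n$ in $\R^d$, with average $\bar X$. Write
\[
S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad \Sigma_n=\operatorname{Cov}(S_n),\qquad Z\sim N(0,\Sigma_n),\qquad
S_n^*=\frac1{\sqrt n}\sum_{i=1}^ng_i(X_i-\bar X),
\]
where the $g_i$ are standard normal and independent of each other and of the data. We want to know for which $f:\R^d\to\R$ the law of $f(S_n)$ can be read off from $f(Z)$ or $f(S_n^*)$ when $d$ is far larger than $n$. The data are subject to one condition.

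\begin{assumption}[Subexponential coordinates]\label{ass}
For some $B_n>0$, we have $\E\exp(|X_{ij}|/B_n)\le2$ for all $i$ and $j$.
\end{assumption}

For $f(x)=\max_j(x_j+a_j)$ the answer is essentially complete. The rate $n^{-1/4}$ of \citet{CCKK22} was improved to $n^{-1/3}$ by \citet{GZ}, and then to the optimal $n^{-1/2}$, up to logarithms, by \citet{LM} and \citet{CCKK26}. Many procedures, however, sort the coordinates, search for connected clusters, or solve a dynamic program. These statistics are usually neither smooth nor convex. They are Lipschitz in the maximum norm, but that alone is not enough for a central limit theorem (Theorem~\ref{thm:lower}(i)). The following property is enough. Here $\|M\|_1=\sum_{j,k}|M_{jk}|$.

\begin{definition}\label{def:reg}
A function $f:\R^d\to\R$ is \emph{$L$-regular} if for every $\beta>0$ there is a holomorphic function $f_\beta$ on $\{z\in\mathbb C^d:\|\im z\|_\infty<1/\beta\}$ such that, for all such $z$ and all $x\in\R^d$,
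\begin{equation}\label{eq:reg}
|\im f_\beta(z)|\le\|\im z\|_\infty,\qquad |f_\beta(x)-f(x)|\le L/\beta,\qquad \|\nabla^2f_\beta(x)\|_1\le L\beta .
\end{equation}
\end{definition}

We call real random variables $U$ and $V$ \emph{$(\epsilon,\eta)$-close} if, for every $t\in\R$,
\[
\Pp(U>t+\epsilon)\le\Pp(V>t)+\eta\qquad\text{and}\qquad \Pp(V>t+\epsilon)\le\Pp(U>t)+\eta .
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Let $0<\eta\le1/2$ and $\lambda=\log(2dn/\eta)$, and suppose $\lambda^3\le n$. For a universal constant $C$, put
\begin{equation}\label{eq:eps}
\epsilon_L=CB_n(L+\lambda)\left(\frac{\lambda^3}{n}\right)^{1/4}.
\end{equation}
\begin{enumerate}
\item[(i)] If $f$ is $L$-regular, then $f(S_n)$ and $f(Z)$ are $(\epsilon_L,\eta)$-close.
\item[(ii)] With probability at least $1-\eta$, simultaneously for all $L$ and all $L$-regular $f$, the law of $f(S_n)$ and the law of $f(S_n^*)$ given the data are $(\epsilon_L,\eta)$-close.
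\end{enumerate}
\end{theorem}

Nothing is assumed about $\Sigma_n$, not even a lower bound on its diagonal. Since $\eta$ enters only through its logarithm, very small significance levels are covered.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:main}, let $f$ be $L$-regular and $2\eta<\alpha<1-2\eta$. Let $\hat c$ be the lower $(1-\alpha)$-quantile of $f(S_n^*)$ given the data. Then
\[
\Pp\{f(S_n)>\hat c+\epsilon_L\}\le\alpha+2\eta,\qquad \Pp\{f(S_n)\ge\hat c-\epsilon_L\}\ge\alpha-2\eta .
\]
\end{corollary}

Part (i) also bounds the Kolmogorov distance by $\eta+\sup_t\Pp\{t<f(Z)\le t+\epsilon_L\}$. The second term cannot be dropped, even for the median (Example~\ref{ex:median}).

The next theorem shows how large the class is. For a connected simple graph with two distinct vertices $s,t$ and edge weights $x_e$, the \emph{bottleneck} is $\max_\gamma\min_{e\in\gamma}x_e$, where $\gamma$ runs over the paths from $s$ to $t$. A \emph{min--max formula} is a tree whose internal nodes take maxima or minima and whose leaves are affine functions as in (i) below.

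\begin{theorem}\label{thm:class}
There is a universal constant $C$ for which the following hold.
\begin{enumerate}
\item[(i)] If $\|w\|_1\le1$ and $a\in\R$, then $a+\langle w,x\rangle$ is $0$-regular.
\item[(ii)] For every $k\le m$, the $k$th largest of $m$ numbers is $\max\{4,\log(2m)\}$-regular.
\item[(iii)] The bottleneck of any graph with $m$ edges is $C\log^2(2m)$-regular.
\item[(iv)] If $g:\R^m\to\R$ is $L$-regular and $f_1,\ldots,f_m$ are $L'$-regular, then $g(f_1,\ldots,f_m)$ is $(L+L')$-regular.
\item[(v)] A min--max formula with $m$ leaves is $C\log^2(2m)$-regular, whatever its depth.
\end{enumerate}
\end{theorem}

Thus a statistic computed from the operations (i)--(iii) is $L$-regular, where $L$ is the largest total cost along a path from an input to the output. Appendix~\ref{app:ex} applies this rule to cluster-extent tests, dendrograms, path scans and game values. Part (v) extends the theorem for rectangles to all sets formed from $m$ such halfspaces by unions and intersections in any order, counting repetitions. The price is polylogarithmic in $m$.

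Our last theorem marks the limits of these results.

\begin{theorem}\label{thm:lower}
Each of the following holds for some sequence of arrays with $\Sigma_n=I_d$ and $\|X_i\|_\infty\le\sqrt2$.
\begin{enumerate}
\item[(i)] For $d=n=2^k$ there is a norm $f\le\|\cdot\|_\infty$ such that $f(S_n)=1$, while $f(Z)\to\sqrt{2/\pi}$ in probability.
\item[(ii)] For $n=4^k$ large and $d=\sqrt n$ there is a $5$-regular $f$ with
\[
\Pp\{f(S_n)>cn^{-1/4}\}\ge\Pp\{f(Z)>0\}+c,
\]
where $c>0$ is universal.
\item[(iii)] For $n$ odd and some $d\le6n^{7/3}$, with $X_i$ identically distributed on $\{-1,1\}^d$, there is a binary min--max formula $f$ of depth $O(\log^3n)$ with
\[
\Pp\{f(S_n)>0\}\to1,\qquad \Pp\{f(Z)>-n^{-1/3}/200\}\to0 .
\]
\end{enumerate}
\end{theorem}

By (ii), the exponent in \eqref{eq:eps} cannot be improved. The quarter power, once conjectured to be nearly optimal for rectangles \citep{CCK23}, is therefore the correct one for regular statistics. By (iii), no bound of the form $n^{-1/2}\operatorname{polylog}(d,m,n)$ holds for min--max formulas with $m$ leaves. Table~\ref{tab} compares the results, and Appendix~\ref{app:lit} discusses earlier work.

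\begin{table}[tbp]
\centering\small
\caption{Rates under unrestricted covariance, for bounded $B_n$ and polynomial $d$, ignoring logarithms. The first three rows bound a Kolmogorov distance and assume a variance lower bound. The last two bound the threshold shift $\epsilon$, for polylogarithmic $L$.}\label{tab}
\begin{tabular}{llcc}
\toprule
Results & Statistics & Upper bound & Lower bound\\
\midrule
\citet{CCKK22} & maxima & $n^{-1/4}$ & \\
\citet{GZ} & maxima & $n^{-1/3}$ & \\
\citet{LM}; \citet{CCKK26} & maxima & $n^{-1/2}$ & $n^{-1/2}$\\
Theorems~\ref{thm:main}, \ref{thm:class}, \ref{thm:lower}(iii) & min--max formulas & $n^{-1/4}$ & $n^{-1/3}$\\
Theorems~\ref{thm:main}, \ref{thm:lower}(ii) & all regular statistics & $n^{-1/4}$ & $n^{-1/4}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Contributions.}
The sharp results for rectangles use convexity or a product formula for the indicator. Neither is available here, and the proofs rest on three other ideas.
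\begin{itemize}
\item We smooth on a complex strip that is mapped into itself. Composition then costs nothing in the higher derivatives, and only the two constants in \eqref{eq:reg} accumulate. A Fermi level smooths order statistics, and an effective conductance smooths bottlenecks.
\item We move the threshold along the interpolation path. The motion absorbs the error terms, so no anti-concentration inequality is needed.
\item For the cubic-root lower bound, we build the formula from a communication protocol that tolerates a few coordinates with ambiguous signs.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:pre} reduces to bounded summands. Section~\ref{sec:smooth} proves Theorem~\ref{thm:class} and constructs the test functions. Sections~\ref{sec:path} and~\ref{sec:final} prove Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

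\paragraph{Notation.}
The letter $C$ denotes universal constants. For matrices, $\|M\|_{\max}=\max_{j,k}|M_{jk}|$ and $\langle M,N\rangle=\sum_{j,k}M_{jk}N_{jk}$. The $k$th derivative of $h$ at $x$ in the direction $v$ is $D^kh(x)[v^k]$. The logistic function is $\sigma(u)=1/(1+e^{-u})$.

\section{Preprocessing}\label{sec:pre}

If $f$ is $L$-regular, so is $f(B_nx)/B_n$, with approximants $f_{\beta/B_n}(B_nz)/B_n$. In proving Theorem~\ref{thm:main} we may thus take $B_n=1$. Note that $\lambda>1$ and $e^{-\lambda}\le1/(4n)$. Set
\[
\beta_n=(n/\lambda^3)^{1/4}\ge1,\qquad m_{ij}=\E[X_{ij}\mathbf 1\{|X_{ij}|\le4\lambda\}],\qquad
\xi_{ij}=\frac{X_{ij}\mathbf 1\{|X_{ij}|\le4\lambda\}-m_{ij}}{\sqrt n}.
\]
Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and define
\begin{equation}\label{eq:tau}
W=\sum_{i=1}^n\xi_i,\qquad V_i=\xi_i'-\xi_i,\qquad \tau=\frac12\sum_{i=1}^nV_iV_i^\top .
\end{equation}
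Given the data, $S_n^*$ is centered Gaussian with covariance $\hat\Sigma=n^{-1}\sum_iX_iX_i^\top-\bar X\bar X^\top$.

\begin{lemma}\label{lem:pre}
Under the hypotheses of Theorem~\ref{thm:main} with $B_n=1$:
\begin{enumerate}
\item[(a)] $\|\xi_i\|_\infty\le5\lambda/\sqrt n$ and $\Pp(\|S_n-W\|_\infty>1/\beta_n)\le\eta/4$;
\item[(b)] for each $A\ge1$ there is $C_A$ with $\Pp(\|\tau-\Sigma_n\|_{\max}>C_A\beta_n^{-2})\le e^{-A\lambda}$;
\item[(c)] $\Pp(\|\hat\Sigma-\Sigma_n\|_{\max}>C\beta_n^{-2})\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E X_{ij}^4\le24$ and $\Pp(|X_{ij}|>4\lambda)\le2e^{-4\lambda}$. By the Cauchy--Schwarz inequality, $X_{ij}\mathbf 1\{|X_{ij}|>4\lambda\}$ has $L^2$ norm at most $48^{1/4}e^{-\lambda}\le1/n$. Hence $|m_{ij}|\le1/n$ and $\|\operatorname{Cov}(W)-\Sigma_n\|_{\max}\le C/n$. Outside an event of probability at most $2dne^{-4\lambda}\le\eta/4$ no entry is truncated, and then $\|S_n-W\|_\infty\le n^{-1/2}$. This gives (a).

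Each entry of $\tau$ is an average of $n$ independent variables bounded by $C\lambda^2$, with variances at most $C$, and $\E\tau=\operatorname{Cov}(W)$. Bernstein's inequality and a union bound over $d^2\le e^{2\lambda}$ entries show that, with probability at least $1-e^{-A\lambda}$,
\[
\|\tau-\E\tau\|_{\max}\le C_A\bigl(\sqrt{\lambda/n}+\lambda^3/n\bigr)\le2C_A\beta_n^{-2}.
\]
This gives (b).

The same argument shows that, with probability at least $1-\eta/2$, both $\|\sum_i\xi_i\xi_i^\top-\operatorname{Cov}(W)\|_{\max}$ and $\|W\|_\infty/\sqrt n$ are at most $C\beta_n^{-2}$. If no entry is truncated, then $X_{ij}=\sqrt n\,\xi_{ij}+m_{ij}$. So $n^{-1}\sum_iX_iX_i^\top$ is entrywise within $C\lambda/n$ of $\sum_i\xi_i\xi_i^\top$, and $\|\bar X\|_\infty\le C\beta_n^{-2}$. This gives (c).
\end{proof}

\section{Smooth approximation of regular statistics}\label{sec:smooth}

The first condition in \eqref{eq:reg} makes $f_\beta$ real on $\R^d$ and controls all of its derivatives.

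\begin{lemma}\label{lem:cauchy}
If $f_\beta$ is as in Definition~\ref{def:reg}, then for all $x,v\in\R^d$ and $k\ge1$,
\[
\|\nabla f_\beta(x)\|_1\le1,\qquad |D^kf_\beta(x)[v^k]|\le2\,k!\,\beta^{k-1}\|v\|_\infty^k .
\]
In particular, $f_\beta$ and $f$ are $1$-Lipschitz in the maximum norm.
\end{lemma}

\begin{proof}
First, $|\langle\nabla f_\beta(x),v\rangle|=\lim_{u\downarrow0}|\im f_\beta(x+\mathrm iuv)|/u\le\|v\|_\infty$. Next, $\zeta\mapsto f_\beta(x+\zeta v)=\sum_ka_k\zeta^k$ is holomorphic on the disc of radius $R=1/(\beta\|v\|_\infty)$, and its imaginary part is bounded there by $1/\beta$. Computing Fourier coefficients of the imaginary part on circles gives $|a_k|R^k\le2/\beta$ for $k\ge1$. Finally, $f$ is the limit of $f_\beta$ as $\beta\to\infty$.
\end{proof}

We now prove Theorem~\ref{thm:class}. Part (i) holds with $f_\beta=f$. The functions in (ii) and (iii) are positively homogeneous. For them it suffices to construct $q=f_1$ and then put $f_\beta(z)=q(\beta z)/\beta$.

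\subsection{Composition}

\begin{proof}[Proof of Theorem~\ref{thm:class}(iv)]
Take $g_\beta(f_{1,\beta},\ldots,f_{m,\beta})$. The inner map does not increase $\|\im z\|_\infty$, so the composition is defined on the strip and satisfies the first condition in \eqref{eq:reg}. Since $g_\beta$ is $1$-Lipschitz, the approximation error is at most $(L+L')/\beta$. The Hessian is
\[
\sum_a\partial_ag_\beta\,\nabla^2f_{a,\beta}+\sum_{a,b}\partial_{ab}g_\beta\,\nabla f_{a,\beta}\nabla f_{b,\beta}^\top .
\]
By Lemma~\ref{lem:cauchy}, its $\ell_1$ norm is at most $L'\beta+L\beta$.
\end{proof}

\subsection{Order statistics}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
For $\|\im z\|_\infty<1$ we define $q(z)$ as a zero of
\[
\Phi(q)=\sum_{j=1}^m\sigma(z_j-q)-(k-\tfrac12).
\]
Fix $\theta\in(\|\im z\|_\infty,1]$. On the strip $|\im q|\le\theta$ we have $|\im(z_j-q)|<2<\pi$, so $\Phi$ is holomorphic there. The sign of $\im\sigma(u)$ is that of $\sin(\im u)$. Hence $\im\Phi>0$ on the lower edge of the strip and $\im\Phi<0$ on the upper edge. Uniformly in the strip, $\Phi$ tends to $m-k+\frac12>0$ at the left end and to $\frac12-k<0$ at the right end. By the argument principle, $\Phi$ has exactly one zero in the strip, and it is simple. This zero does not depend on $\theta$, so $|\im q(z)|\le\|\im z\|_\infty$. It is holomorphic in $z$ by the implicit function theorem.

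Let $x$ be real, with $k$th largest entry $x_{(k)}$. If $q\ge x_{(k)}+\log(2m)$, then at most $k-1$ terms of the sum exceed $1/(2m)$, and $\Phi(q)<0$. If $q\le x_{(k)}-\log(2m)$, then $k$ terms exceed $1-1/(2m)$, and $\Phi(q)>0$. So $|q(x)-x_{(k)}|\le\log(2m)$.

Put $u_j=x_j-q(x)$ and $p_j=\sigma'(u_j)/\sum_l\sigma'(u_l)$. Implicit differentiation gives $\nabla q=p$ and
\[
\nabla^2q=\sum_jp_j\,\frac{\sigma''(u_j)}{\sigma'(u_j)}\,(e_j-p)(e_j-p)^\top,
\]
where the $e_j$ are the coordinate vectors. Since $|\sigma''|\le\sigma'$, we obtain $\|\nabla^2q\|_1\le4$.
\end{proof}

\subsection{Bottlenecks and formulas}

Orient the edges arbitrarily and let $b_e$ be the signed incidence vector of the edge $e$. For conductances $c_e>0$, let $\mathcal L=\sum_ec_eb_eb_e^\top$ and $\Pi_{ee'}=\sqrt{c_ec_{e'}}\,b_e^\top\mathcal L^+b_{e'}$, where $\mathcal L^+$ is the pseudoinverse. We use the following result.

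\begin{lemma}[{\citealp[Theorem~1.5]{SRS}}]\label{lem:srs}
For any weighted graph on $N\ge2$ vertices, the matrix $(|\Pi_{ee'}|)$ has spectral norm at most $C\log^2N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class}(iii)]
For $\|\im z\|_\infty<1$, give the edge $e$ the conductance $c_e=e^{z_e}$. These have positive real parts. So there is a unique complex potential $v$, holomorphic in $z$, such that $v(s)=1$, $v(t)=0$, and
\[
\sum_ec_e(b_e^\top v)(b_e^\top u)=0\qquad\text{for all $u$ vanishing at $s$ and $t$.}
\]
The effective conductance $\mathcal C(z)=\sum_ec_e(b_e^\top v)^2$ is holomorphic. Taking $u=v-\bar v$ shows that $\mathcal C(z)=\sum_ec_e|b_e^\top v|^2$. Thus $\mathcal C\ne0$ and $|\arg\mathcal C|\le\|\im z\|_\infty$. We take $q=\log\mathcal C$.

For real $x$, $\mathcal C(x)$ is the least energy of a potential with the given boundary values. Let $h$ be the bottleneck. Some path has all its weights at least $h$, and keeping only this path gives $\mathcal C\ge e^h/m$. The set of vertices reached from $s$ through edges of weight larger than $h$ does not contain $t$. Using its indicator as the potential gives $\mathcal C\le me^h$. Hence $|q(x)-h|\le\log m$.

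For the Hessian, write $1/\mathcal C=R=\chi^\top\mathcal L^+\chi$, where $\chi$ equals $1$ at $s$, $-1$ at $t$ and $0$ elsewhere. Put $\phi_e=\sqrt{c_e/R}\;b_e^\top\mathcal L^+\chi$, so that $\|\phi\|_2=1$. From $\partial_e\mathcal L^+=-c_e\mathcal L^+b_eb_e^\top\mathcal L^+$ we get $\partial_eq=\phi_e^2$ and
\[
\partial_{ee'}q=\phi_e^2\mathbf 1\{e=e'\}+\phi_e^2\phi_{e'}^2-2\phi_e\Pi_{ee'}\phi_{e'} .
\]
Lemma~\ref{lem:srs} now gives $\|\nabla^2q\|_1\le2+C\log^2(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(v)]
Represent each leaf by a path of two edges, both carrying the value of that leaf. Join subnetworks in series at a minimum and in parallel at a maximum. The result is a simple graph with $2m$ edges whose bottleneck is the formula. Now apply (i), (iii) and (iv).
\end{proof}

\subsection{Logistic test functions}

Fix an $L$-regular $f$ and $\beta>0$. For $c\in\R$ let
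\[
h_c(x)=\sigma(\beta f_\beta(x)-c),\qquad \omega_c(x)=\sigma'(\beta f_\beta(x)-c)=-\partial_ch_c(x).
\]
The point of this choice is that $\omega_c$ dominates every derivative we need.

\begin{lemma}\label{lem:test}
For $x,y,v\in\R^d$ and $1\le k\le4$,
\[
\|\nabla^2h_c(x)\|_1\le(L+1)\beta^2\omega_c(x),\qquad
|D^kh_c(x+y)[v^k]|\le C(\beta\|v\|_\infty)^ke^{\beta\|y\|_\infty}\omega_c(x).
\]
\end{lemma}

\begin{proof}
We have $|\sigma''|\le\sigma'$, and $|\sigma^{(k)}|\le C\sigma'$ for $1\le k\le4$. The chain rule, \eqref{eq:reg} and Lemma~\ref{lem:cauchy} give both bounds when $y=0$. Since $\log\sigma'$ is $1$-Lipschitz, $\omega_c(x+y)\le e^{\beta\|y\|_\infty}\omega_c(x)$.
\end{proof}

\section{Probability comparison via interpolation with a moving threshold}\label{sec:path}

\begin{proposition}\label{prop}
Let $\xi_1,\ldots,\xi_n$ be independent and centered with $\|\xi_i\|_\infty\le\delta$, and define $W$, $V_i$, $\tau$ by \eqref{eq:tau}. Let $G\sim N(0,\Sigma)$ for any covariance matrix $\Sigma$. For $\beta,\Delta,r>0$ and $L\ge0$, put
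\[
\kappa=(L+1)\beta^2\Delta+Cn(\beta\delta)^4e^{2\beta\delta},\qquad
\rho=C\beta^2\bigl(n\delta^2+\E\|G\|_\infty^2\bigr)\,\Pp(\|\tau-\Sigma\|_{\max}>\Delta).
\]
Then, for every $L$-regular $f$, the variables $f(W)$ and $f(G)$ are $\bigl((\kappa+2L+2r)/\beta,\ \rho+2e^{-r}\bigr)$-close.
\end{proposition}

\begin{proof}
Take $G$ independent of everything else, and let $W_t=\sqrt t\,W+\sqrt{1-t}\,G$.

\emph{Step 1: the derivative along the path.} Fix $c$ and write $h=h_c$. For $0<t<1$, Gaussian integration by parts gives
\begin{equation}\label{eq:slepian}
\frac{d}{dt}\E h(W_t)=\frac1{2\sqrt t}\sum_i\E\langle\xi_i,\nabla h(W_t)\rangle-\frac12\E\langle\Sigma,\nabla^2h(W_t)\rangle .
\end{equation}
Let $\varphi_i(u)=\E h(W_t+u\sqrt t\,V_i)$. Since $\xi_i'$ is centered and independent of $W_t$, we have $\varphi_i'(0)=-\sqrt t\,\E\langle\xi_i,\nabla h(W_t)\rangle$. Exchanging $\xi_i$ with $\xi_i'$ shows that $\varphi_i(u)=\varphi_i(1-u)$. So $\varphi_i'(1)=-\varphi_i'(0)$ and $\varphi_i''(1)=\varphi_i''(0)$. The trapezoidal rule with integral remainder gives
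\[
-2\varphi_i'(0)=\int_0^1\varphi_i''(u)\,du=\varphi_i''(0)-\frac12\int_0^1u(1-u)\varphi_i^{(4)}(u)\,du .
\]
Substituting this into \eqref{eq:slepian} yields
\begin{equation}\label{eq:gen}
\frac{d}{dt}\E h(W_t)=\frac12\E\langle\tau-\Sigma,\nabla^2h(W_t)\rangle-\frac t8\sum_i\int_0^1u(1-u)\,\E D^4h(W_t+u\sqrt t\,V_i)[V_i^4]\,du .
\end{equation}

\emph{Step 2: bounding the derivative.} We use Lemma~\ref{lem:test} and $\|V_i\|_\infty\le2\delta$. The last term of \eqref{eq:gen} is at most $Cn(\beta\delta)^4e^{2\beta\delta}\,\E\omega_c(W_t)$ in absolute value. On the event $\|\tau-\Sigma\|_{\max}\le\Delta$,
\[
|\langle\tau-\Sigma,\nabla^2h(W_t)\rangle|\le(L+1)\beta^2\Delta\,\omega_c(W_t).
\]
Off this event we use the case $k=2$ of the lemma. It shows that, for all $x$,
\[
|\langle\tau,\nabla^2h(x)\rangle|\le C\beta^2n\delta^2,\qquad
|\langle\Sigma,\nabla^2h(x)\rangle|=|\E D^2h(x)[G^2]|\le C\beta^2\E\|G\|_\infty^2 .
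\]
Altogether, for every $c$,
\begin{equation}\label{eq:diffineq}
\Bigl|\frac{\partial}{\partial t}\E h_c(W_t)\Bigr|\le-\kappa\,\frac{\partial}{\partial c}\E h_c(W_t)+\rho .
\end{equation}

\emph{Step 3: moving the threshold.} By \eqref{eq:diffineq}, the derivative of $t\mapsto\E h_{c+\kappa t}(W_t)$ is at most $\rho$, and that of $t\mapsto\E h_{c+\kappa(1-t)}(W_t)$ is at least $-\rho$. Both functions are continuous on $[0,1]$. Therefore
\begin{equation}\label{eq:sandwich}
\E h_{c+\kappa}(W)\le\E h_c(G)+\rho,\qquad \E h_{c+\kappa}(G)\le\E h_c(W)+\rho .
\end{equation}
Since $|\beta f_\beta-\beta f|\le L$,
\[
\mathbf 1\{\beta f>c+L+r\}-e^{-r}\le h_c\le\mathbf 1\{\beta f>c-L-r\}+e^{-r}.
\]
Inserting these bounds into \eqref{eq:sandwich} and letting $c$ vary proves the proposition.
\end{proof}

\section{Choice of parameters}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B_n=1$. Let $\Sigma$ be any covariance matrix with $\|\Sigma-\Sigma_n\|_{\max}\le C_0\beta_n^{-2}$, where $C_0$ is the constant of Lemma~\ref{lem:pre}(c). Its diagonal is bounded by $C$, so $G\sim N(0,\Sigma)$ satisfies $\E\|G\|_\infty^2\le C\lambda$. Apply Proposition~\ref{prop} with
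\[
\beta=\beta_n,\qquad \delta=5\lambda/\sqrt n,\qquad \Delta=(C_A+C_0)\beta_n^{-2},\qquad r=2\lambda .
\]
Since $\beta_n^2\lambda^2=\sqrt{n\lambda}\le n$, Lemma~\ref{lem:pre}(b) gives $\rho\le Cne^{-A\lambda}$ with $C$ independent of $A$. Fix a universal $A$ so large that $\rho\le\eta/4$. We also have $2e^{-r}\le\eta/4$.

Next, $\beta\delta=5(\lambda/n)^{1/4}\le5$ and $n(\beta\delta)^4=625\lambda$, so $\kappa\le C(L+\lambda)$. Thus $f(W)$ and $f(G)$ are $(C(L+\lambda)/\beta_n,\eta/2)$-close. By Lemma~\ref{lem:pre}(a) and the Lipschitz property, $f(S_n)$ and $f(G)$ are $(\epsilon_L,\eta)$-close.

This is a statement about two laws, valid for every such $\Sigma$ and every $L$-regular $f$. Taking $\Sigma=\Sigma_n$ proves (i). Taking $\Sigma=\hat\Sigma$ on the event of Lemma~\ref{lem:pre}(c) proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $H(t)=\Pp\{f(S_n)>t\}$, and work on the event of Theorem~\ref{thm:main}(ii). There $H(\hat c+\epsilon_L)\le\alpha+\eta$. Hence $\hat c+\epsilon_L$ is at least the deterministic number $q_+=\inf\{t:H(t)\le\alpha+\eta\}$, which satisfies $H(q_+)\le\alpha+\eta$.

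Similarly, $H(t-\epsilon_L)>\alpha-\eta$ for all $t<\hat c$. Hence $\hat c-\epsilon_L\le q_-=\sup\{t:H(t)>\alpha-\eta\}$, and $\Pp\{f(S_n)\ge q_-\}\ge\alpha-\eta$. The exceptional event contributes a further $\eta$ to each bound.
\end{proof}

\section{Lower bounds}\label{sec:lower}

When $m$ is a power of two, let $U$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$.

\subsection{Failure for a norm, and optimality of the quarter power}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Take $m=n$ and $X_i=\varepsilon_i\sqrt n\,Ue_i$ with independent uniform signs $\varepsilon_i$. Then $S_n=U\varepsilon$. The norm $f(x)=\|U^\top x\|_1/n$ satisfies $f(x)\le\|x\|_2/\sqrt n\le\|x\|_\infty$ and $f(S_n)=1$. On the other hand, $f(Z)$ is the average of $n$ independent absolute values of standard normal variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take $m=\sqrt n$. Let $\zeta_{il}$, $i,l\le m$, be independent, equal to $\sqrt2$ with probability $1/3$ and to $-1/\sqrt2$ otherwise. They have mean $0$, variance $1$ and third moment $\gamma=1/\sqrt2$. Use the $n$ vectors $\zeta_{il}\sqrt m\,Ue_i$. Then $S_n=UY$, where the $Y_i=m^{-1/2}\sum_l\zeta_{il}$ are independent. Define
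\[
F(x)=-\frac1{2m}\sum_{i=1}^m\sin\bigl((U^\top x)_i\bigr),\qquad
f(x)=\operatorname{median}\{-m^{-1/2},F(x),m^{-1/2}\}.
\]

We first check regularity. For $\beta<\sqrt m$, take $f_\beta=0$. For $\beta\ge\sqrt m$ and $\|\im z\|_\infty<1/\beta$, each entry of $U^\top\im z$ is at most $1$ in absolute value. Since $|\im\sin w|\le2|\im w|$ when $|\im w|\le1$,
\[
|\im F(z)|\le\|U^\top\im z\|_1/m\le\|\im z\|_\infty .
\]
On $\R^m$ the Hessian of $F$ has Frobenius norm at most $m^{-1/2}$, so $\|\nabla^2F\|_1\le\sqrt m\le\beta$. Thus $F$ is its own approximant at this $\beta$, with constant $1$. Compose it with the approximant of the median of three numbers, as in the proof of Theorem~\ref{thm:class}(iv). This shows that $f$ is $5$-regular.

The cumulant expansion gives $\E e^{\mathrm iY_1}=\exp\{-\frac12-\frac{\mathrm i\gamma}{6\sqrt m}+O(1/m)\}$. Hence $\sqrt m\,\E F(S_n)\to\mu=e^{-1/2}\gamma/12\in(0,1)$. By the central limit theorem, $\sqrt m\,F(S_n)$ converges in law to a nondegenerate normal variable with mean $\mu$. So $\Pp\{f(S_n)>\frac\mu2n^{-1/4}\}$ has a limit larger than $1/2$. By symmetry, $\Pp\{f(Z)>0\}=1/2$.
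\end{proof}

\subsection{A cubic-root lower bound for formulas}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $n$ be large and odd, and choose $b=2^k\in[n^{1/3},2n^{1/3})$. Put $\epsilon=1/(100b)\ge n^{-1/3}/200$.

\emph{Step 1: the array.} A \emph{block} has $3b$ coordinates, indexed by $(a,u)\in\{1,2,3\}\times\mathbb F_2^k$. Draw $w\in\mathbb F_2^k$ and signs $s_1,s_2$ uniformly and independently, and put $s_3=s_1s_2$. Give the coordinate $(a,u)$ the value $s_a(-1)^{\langle w,u\rangle}$. These are distinct nontrivial characters, so the block is centered with identity covariance. Each $X_i$ consists of $N=n^2$ independent blocks. We write $x_B$ for the restriction of $x$ to a block $B$. For a sign vector $\pi$ on a block, let
\[
P(\pi)=\sum_{u,v\in\mathbb F_2^k}\pi_{1,u}\,\pi_{2,v}\,\pi_{3,u+v}.
\]

\emph{Step 2: the mean under $S_n$.} In each $X_i$, the coordinates $(1,u)$ and $(2,v)$ of a block are independent signs, and $(3,u+v)$ is their product. Let $M$ be the majority function of $n$ signs, with Fourier coefficients $\hat M(A)$. Every monomial of $P(\sgn S_{n,B})$ then has mean $\sum_A\hat M(A)^3$.

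The $n$ coefficients with $|A|=1$ equal $\theta=2^{1-n}\binom{n-1}{(n-1)/2}\sim\sqrt{2/(\pi n)}$. This is also the probability that a given sign is pivotal, so $|\hat M(A)|\le\theta$ for every nonempty $A$. Moreover $\hat M(\emptyset)=0$. By Parseval's identity,
\[
\sum_A\hat M(A)^3\ge n\theta^3-\theta(1-n\theta^2)\ge\frac1{5\sqrt n}
\]
for large $n$, because $(4/\pi-1)\sqrt{2/\pi}>1/5$. Since $b^{3/2}\ge\sqrt n$, we get $\E P(\sgn S_{n,B})\ge\sqrt b/5$.

\emph{Step 3: the mean under $Z$.} Call a coordinate of $y$ \emph{ambiguous} if $|y_j|\le\epsilon$. Let $P^+(y_B)$ be the maximum of $P(\pi)$ over all $\pi$ that agree with $\sgn y_B$ on the unambiguous coordinates. The coordinates of $Z$ are ambiguous independently, each with probability at most $\epsilon$, and independently of their signs.

Condition on the ambiguous set. Monomials with no ambiguous variable have mean zero. Those whose only ambiguous variable is $j$ add up to $\pi_jQ_j$, where $Q_j$ is a sum of at most $b$ distinct monomials in unambiguous signs. So $|Q_j|$ has conditional mean at most $\sqrt b$. The expected number of remaining monomials is at most $3\epsilon^2b^2$. Therefore
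\[
\E P^+(Z_B)\le3b\epsilon\sqrt b+3\epsilon^2b^2\le\sqrt b/20 .
\]

\emph{Step 4: two likely sets.} Let $r=\lceil\log n\rceil$ and define
\begin{align*}
\mathcal X&=\Bigl\{x:\ \text{all }x_j\ne0,\ \ \textstyle\sum_BP(\sgn x_B)\ge N\sqrt b/10\Bigr\},\\
\mathcal Y&=\Bigl\{y:\ \text{every block has fewer than $r$ ambiguous coordinates},\ \ \textstyle\sum_BP^+(y_B)<N\sqrt b/10\Bigr\}.
\end{align*}
The blocks are independent, $|P|\le b^2$, and $b^4/N\to0$. A block of $Z$ has $r$ or more ambiguous coordinates with probability at most $(3b\epsilon)^r\le n^{-3}$. No coordinate of $S_n$ vanishes, because $n$ is odd. Chebyshev's inequality gives $\Pp(S_n\in\mathcal X)\to1$ and $\Pp(Z\in\mathcal Y)\to1$.

\emph{Step 5: a protocol.} Suppose Alice holds $x\in\mathcal X$ and Bob holds $y\in\mathcal Y$. We show that by exchanging $O(\log^3n)$ bits they can agree on a coordinate $j$ and a sign $s$ with
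\begin{equation}\label{eq:kw}
sx_j>0,\qquad sy_j<-\epsilon .
\end{equation}
They first exchange partial sums and repeatedly halve the set of blocks, keeping a half on which Alice's sum exceeds Bob's. After $O(\log^2n)$ bits they have a block with $P(\pi)>P^+(y_B)$, where $\pi=\sgn x_B$.

Bob now sets $\pi'=\sgn y_B$, with $\sgn0=1$. Then $P(\pi)>P(\pi')$. By halving the list of monomials in the same way, they find one on which $\pi$ and $\pi'$ differ. This yields a coordinate $j$ with $\pi_j\ne\pi'_j$, at a cost of $O(\log^2n)$ bits. Bob announces whether $j$ is ambiguous. If it is not, \eqref{eq:kw} holds with $s=\pi_j$. If it is, Bob flips $\pi'_j$. Still $P(\pi')\le P^+(y_B)<P(\pi)$, so they can search again. No coordinate is found twice, so at most $r$ searches are needed.

\emph{Step 6: the formula.} Delete the nodes of the protocol tree that no input pair reaches. Label a leaf with output $(j,s)$ by the function $x\mapsto sx_j$. Take a maximum where Alice speaks and a minimum where Bob speaks.

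The pairs reaching a node form a product set $\mathcal X'\times\mathcal Y'$. We claim that the formula at that node is positive on $\mathcal X'$ and less than $-\epsilon$ on $\mathcal Y'$. At a leaf this is \eqref{eq:kw}. Where Alice speaks, the children partition $\mathcal X'$ and share $\mathcal Y'$, so the maximum inherits the claim. Where Bob speaks, the roles are reversed and the minimum inherits it. At the root we obtain $f>0$ on $\mathcal X$ and $f<-\epsilon$ on $\mathcal Y$. Step 4 completes the proof.
\end{proof}

\section{Discussion}

Two questions are left open. The first is the exact exponent for min--max formulas, which we have only placed between $1/4$ and $1/3$. Theorem~\ref{thm:lower}(ii) shows that improving the upper bound requires more than regularity. For maxima themselves, Theorem~\ref{thm:main} is weaker than the results in the third row of Table~\ref{tab}.

The second concerns long computations that reuse intermediate values. Our $L$ then grows with the number of stages, so \eqref{eq:eps} is informative for up to about $n^{1/4}$ stages. We do not know whether $L$ can always be replaced by a power of the logarithm of the number of operations.

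\appendix

\section{Literature}\label{app:lit}

Gaussian approximation with logarithmic dependence on the dimension goes back to \citet{CCK13,CCK17}, who treated maxima, rectangles, and convex sets that are well approximated by polytopes. For nondegenerate covariance, the sharp bound is due to \citet{CCK23} and, without the last logarithm, to \citet{AL}. The unrestricted case is summarized in Table~\ref{tab}.

Nonconvex statistics have been studied one at a time. \citet{BBC} and \citet{PT} treat a minimum of maxima by nesting two softmax functions. \citet{Ding} and \citet{SF} treat the $k$th largest coordinate when $k$ is fixed or its growth is restricted. The bound \eqref{eq:eps} is free of $k$, but it concerns a different distance. We are not aware of earlier results of this type for formulas of unbounded depth or for bottlenecks, nor of an earlier lower bound like Theorem~\ref{thm:lower}(iii).

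Several tools are borrowed. The cancellation of the cubic term by exchangeability is due to \citet{FK} and was used for maxima by \citet{CCKK22}. Its trapezoidal form, together with logistic test functions, appears in \citet{CCKK26}. The equation for $q$ in the proof of Theorem~\ref{thm:class}(ii) defines the Fermi level of statistical mechanics, and \citet{AKK} use it for soft selection. That widely spread conductances are governed by a bottleneck is the critical path principle of \citet{AHL}. Effective resistances of series--parallel networks are used to evaluate formulas by \citet{JK}. Step 6 of the last proof is the correspondence of \citet{KW}, and tolerating a few ambiguous bits is an idea from hazard-free computation \citep{IKL}.

\section{Examples}\label{app:ex}

Each value of $L$ below follows from Theorem~\ref{thm:class}. Shifting the coordinates by a fixed mean vector does not change it.

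\begin{example}[Cluster extent]
Let the coordinates be the vertices of a connected graph. Let $T_k(x)$ be the largest $h$ such that $\{v:x_v\ge h\}$ contains a connected set of $k$ vertices. The cluster-extent test with height $h$ and size $k$ rejects when $T_k\ge h$. Give each edge the smaller of the values at its endpoints. Let $b_{vw}$ be the bottleneck between $v$ and $w$, and put $b_{vv}=x_v$. Then $T_k$ is the maximum over $v$ of the $k$th largest of $(b_{vw})_w$. So $L\le C\log^2(2d)$, for every graph and every $k$. The same bound holds for $\max_k(T_k-h_k)$, which tests all sizes at once.
\end{example}

\begin{example}[Dendrograms]
Let the coordinates be similarities on the edges of a connected graph. Single linkage merges $v$ and $w$ at the bottleneck $b_{vw}$. For true similarities $a$, the error of the whole dendrogram is $\max_{v\ne w}|b_{vw}(a+x)-b_{vw}(a)|$. It has $L\le C\log^2(2d)$.
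\end{example}

\begin{example}[Path scans]
Let the coordinates be the edges of a directed graph. Let $A_H(v,w)$ be the largest average weight of a walk of length $H$ from $v$ to $w$. Then
\[
A_{H+H'}(v,w)=\max_u\frac{HA_H(v,u)+H'A_{H'}(u,w)}{H+H'},
\]
where $u$ ranges over the feasible intermediate vertices. Repeated halving gives $L\le C\log(2d)\log(2H)$. This statistic is a maximum of up to $d^H$ linear forms, so a direct use of the rectangle theorem would pay for $H\log d$.
\end{example}

\begin{example}[Dynamic programs]
Consider a Markov decision process or a turn-based zero-sum stochastic game with known transitions, $H$ stages and at most $A$ actions per state. Let the coordinates be the rewards. Each step of backward induction for the value per stage is an average followed by a maximum or minimum. So $L\le CH\log(2A)$, for any number of states.
\end{example}

\begin{example}[The threshold shift is needed]\label{ex:median}
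Let $n$ be even and $d=n^2+1$, and let all $X_{ij}$ be independent uniform signs. Each coordinate of $S_n$ is positive with probability $\frac12-\Theta(n^{-1/2})$, and negative with the same probability. By Hoeffding's inequality, the median of the coordinates equals zero with probability tending to one. The median of the coordinates of $Z$ is symmetric and has no atoms. The Kolmogorov distance between the two medians therefore tends to $1/2$.
\end{example}

\end{document}
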